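\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Floer cohomology of Lagrangian orbits]
{Floer cohomology and disc instantons\\ of Lagrangian orbits in\\
compactifications of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

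\begin{abstract}
Cho and Oh classified the holomorphic discs bounded by a toric fiber, and computed its Floer cohomology when the toric manifold is Fano. We replace the torus by an arbitrary compact connected Lie group $K$, and the toric manifold by any smooth projective bi-equivariant compactification $X$ of $K_\CC$. We classify all holomorphic discs bounded by $K\subset X$ and compute the Bott--Morse Floer cohomology that they define, over every field. It is $H^*(K)$ if an explicit vector $\lambda$, read off from the boundary divisors, vanishes, and it is zero otherwise. When $X$ is Fano this is the Floer cohomology of $K$, for every K\"ahler class.

Without any Fano hypothesis, we prove that $\lambda=0$ forces every transverse Hamiltonian image of $K$ to meet $K$ in at least $\dim H^*(K)$ points. In particular a simply connected $K$ is non-displaceable in every such compactification.
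\end{abstract}

\maketitle

\section{Introduction}

The torus fibers of toric manifolds are one of the few large families of Lagrangian submanifolds whose Floer cohomology is known explicitly. Cho and Oh \cite{CO} proved that all holomorphic discs bounded by a fiber are regular Blaschke products. In the Fano case they deduced that the Floer cohomology is the cohomology of the torus if
\begin{equation}\label{eq:CO}
\sum_i z_iv_i=0,
\end{equation}
and vanishes otherwise. Here the $v_i$ generate the rays of the fan, and $z_i$ records the area and holonomy of the $i$-th basic disc. Fukaya, Oh, Ohta and Ono \cite{FOOO1,FOOO2} later treated all compact toric manifolds and allowed bulk deformations. Woodward \cite{Wo} recovered their non-displaceability results using quasimaps.

Much less is known when the torus is replaced by a non-abelian group. Evans and Lekili \cite{EL1,EL2} proved regularity of discs on homogeneous Lagrangians, and a generation criterion for monotone free orbits which takes the non-vanishing of Floer cohomology as its input. Smith \cite{Sm1} obtained constraints from the closed--open map. The computations we know of concern particular families. These include the classical groups inside Hermitian symmetric spaces \cite{Oh2}, $U(2)$ in the Grassmannian of planes in $\CC^4$ \cite{NU}, and $PU(n)$ in $\PP^{n^2-1}$ \cite{Ir,EL2,Sm2} or in products of projective spaces \cite{Sm1}.

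In this paper we extend the theorem of Cho and Oh to {\it every} compact connected Lie group $K$, over {\it every} field. The ambient space is any smooth projective $G\times G$-equivariant compactification $X$ of $G=K_\CC$. Each boundary divisor of $X$ again gives a cocharacter $v_i$ and a weight $z_i$. The equation that replaces \eqref{eq:CO} is
\begin{equation}\label{eq:intro}
\lambda(z):=\sum_{v_i\text{ central}}z_iv_i+\sum_j a_j^{1/h_j}\,\xi_j=0.
\end{equation}
The second sum runs over the simple factors of types $A$ and $B$. In it, $h_j$ is the Coxeter number, $\xi_j$ is an explicit eigenvector of a Coxeter element, and $a_j$ is a signed sum of the weights of certain {\it special} divisors. The remaining divisors do not appear. In characteristic zero the terms of \eqref{eq:intro} belonging to different factors are independent, and \eqref{eq:intro} is a critical point equation on a centralizer in the Langlands dual group. In small characteristic these terms can vanish or cancel each other. The precise statement is Theorem \ref{main}.

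The computation follows the scheme of \cite{CO}. Every disc is an ordered product of polynomial loops composed with Blaschke factors, by the factorization theory of loop groups \cite{PS}. We observe that this makes every disc with two or more factors invisible to the coboundary operator. The same product formula shows that the coboundary is primitive up to gauge equivalence. This gives an all-or-nothing dichotomy of the kind found in \cite{Bu,BC}. We decide between the two cases by Chern classes. These are integral, so a rational calculation settles all characteristics at once.

When $X$ is not Fano, we prove the intersection estimate by passing to a bundle whose fiber is the total coordinate space of $X$. The idea of working upstairs comes from \cite{Wo}, and that of deducing rigidity by reduction from Abreu and Macarini \cite{AM}; see also \cite{Ki}. For a non-abelian group the total coordinate space is usually singular. The new point is that its discrepancies are positive, so that holomorphic curves avoid the singularities. The results of this paper are claimed as new only for non-abelian $K$. Section \ref{sec:discussion} states what is left open.

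\section{Embeddings of reductive groups}\label{sec:emb}

Let $K$ be a compact connected Lie group with identity $e$, and $G$ its complexification. Fix a maximal torus and a system of positive roots. Let $N$ be the cocharacter lattice and $W$ the Weyl group. For $v\in N$ put
$$d(v)=\sum_{\alpha>0}\langle\alpha,v\rangle .$$
Let $\Theta$ be a bi-invariant holomorphic volume form on $G$.

\begin{definition}
An {\it embedding} of $G$ is a smooth connected quasi-projective $G\times G$-variety containing $G$ as an open orbit.
\end{definition}

If $K$ is a torus, an embedding is a toric manifold. We use the following facts from the theory of Luna and Vust \cite{LV}; see \cite{Ti} and \cite[Chapter 6]{BK}.

\begin{prop}\label{LV}
\begin{enumerate}
\item For each primitive dominant $v\ne0$ there is an embedding $X_v=G\cup D_v$, where $D_v$ is one orbit of codimension one, which the curve $v(t)$ meets transversally at $t=0$. Along $D_v$, the form $\Theta$ has a pole of order $1+d(v)$, and each non-zero matrix coefficient of the irreducible representation of lowest weight $-\theta$ has order $-\langle\theta,v\rangle$.
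\item Let $X$ be an embedding. The identity of $G$ extends to a morphism $X_v\to X$ if and only if $\lim_{t\to0}v(t)$ exists in $X$. The boundary $X\setminus G$ is a finite union of prime divisors $D_i$, $i\in I$. For each $i$ there is a unique $v_i$ such that $X_{v_i}\to X$ is an open immersion taking $D_{v_i}$ into $D_i$.
\end{enumerate}
\end{prop}

We call the $v_i$ the {\it rays} of $X$. If $v\neq0$ is dominant and $v(t)$ has a limit in $X$, let $\nu(v)$ be the order of contact of this curve at $t=0$ with the polar divisor of $\Theta$.

\begin{lemma}\label{nu}
We have $\nu(v)\ge1+d(v)$, with equality if and only if $v$ is a ray.
\end{lemma}
\begin{proof}
If $v$ is primitive, $\nu(v)-1-d(v)$ is the order of vanishing along $D_v$ of the Jacobian of the birational morphism $X_v\to X$. It is zero exactly when this morphism is an open immersion. For $k\ge2$ we then have $\nu(kv)=k\nu(v)>1+d(kv)$.
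\end{proof}

Let $\pi_j:K\to K_j$ be the projections onto the simple factors of $K/Z(K)$, and let $h_j$ be their Coxeter numbers. The tables in \cite{Bou} give the least value of $d$ on non-zero dominant cocharacters of $K_j$:
$$
\begin{array}{c|ccccccccc}
&A_{n-1}&B_{n},\,n\ge2&C_{n},\,n\ge3&D_{n},\,n\ge4&E_6&E_7&E_8&F_4&G_2\\ \hline
\min d&n-1&2n-1&2n&2n-2&16&27&58&16&6\\
h_j&n&2n&2n&2n-2&12&18&30&12&6
\end{array}
$$
Thus $d(v)\ge h_j-1$. The same tables show that equality holds only in these cases:
\begin{itemize}
\item[(A)] $K_j=PU(n)$, and $v=(1,0,\dots,0)$ or $v=(0,\dots,0,-1)$;
\item[(B)] $K_j=SO(2n+1)$ with $n\geq2$, and $v=(1,0,\dots,0)$.
\end{itemize}

\begin{definition}
A ray $v_i$ is {\it central} if $d(v_i)=0$. It is {\it special for $K_j$} if $\pi_jv_i$ is as in (A) or (B), and $\pi_kv_i=0$ for $k\ne j$. In that case we put $\epsilon_i=1$ if $\pi_jv_i=(1,0,\dots,0)$, and $\epsilon_i=(-1)^n$ if $\pi_jv_i=(0,\dots,0,-1)$.
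\end{definition}

With $\zeta=\exp(2\pi\sqrt{-1}/h_j)$, put
$$
\xi_j=(1,\zeta,\dots,\zeta^{n-1})\ \text{ in type }A,\qquad
\xi_j=2^{1/n}(1,\zeta,\dots,\zeta^{n-1})\ \text{ in type }B .
$$
Then $\xi_j$ is a combination of the coroots of $K_j$ with coefficients in the ring $\overline\ZZ$ of algebraic integers. In type $A$ this holds because its coordinates sum to zero. In type $B$ we need half their sum, $2^{1/n}/(1-\zeta)$, to be integral. Now $1-\zeta$ is a unit unless $n$ is a power of $2$, and in that case $(1-\zeta)^n$ is twice a unit. Hence $\xi_j\in N\otimes\overline\ZZ$.

\begin{definition}\label{def:lambda}
Let $\kk$ be a field and $z\in\kk^I$. Choose a ring homomorphism $\overline\ZZ\to\overline\kk$. Put
$$
a_j=\sum_{v_i\text{ special for }K_j}\epsilon_iz_i,\qquad
\lambda(z)=\sum_{v_i\text{ central}}z_iv_i+\sum_ja_j^{1/h_j}\xi_j\ \in N\otimes\overline\kk,
$$
where $j$ runs over the factors of types $A$ and $B$.
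\end{definition}

Whether $\lambda(z)$ vanishes does not depend on the choices of homomorphism and roots, as will be clear from \eqref{eq:chern}.

\section{Symplectic forms and Lagrangian orbits}\label{sec:forms}

Let $X$ be a projective embedding and $\omega$ a $K\times K$-invariant K\"ahler form. Since $X$ is rational, the action is Hamiltonian. If $c\in G$ is central, the value of the moment map at $c$ is fixed by the diagonal copy of $K$. It is therefore central, and the orbit $Kc$ is Lagrangian.

These are all the Lagrangian orbits. Indeed, a Lagrangian orbit is totally real, so it lies in the open orbit $G$. There the orbit of $\exp(\sqrt{-1}\xi)$, $\xi\in\mathfrak k$, has dimension $\dim K+\dim\mathrm{Ad}_K\xi$. Multiplication by $c$ is an equivariant automorphism of $X$. After pulling back $\omega$, we may therefore assume that the orbit under study is
$$L=K\subset G\subset X.$$

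Intersection with the $D_i$ identifies $H_2(X,L)=H_2(X,G)$ with $\ZZ^I$. A basis is given by the classes $\beta_i$ of the discs $t\mapsto v_i(t)$, $|t|\le1$. Let $\ell_i>0$ be their areas.

Let $\FF$ be any field and $\Lambda$ the Novikov field of series $\sum c_kT^{r_k}$, with $c_k\in\FF$ and $r_k\to\infty$. A {\it system of weights} is an element $z\in\Lambda^I$ with $\val z_i=\ell_i$. We write $z^\beta=\prod z_i^{\beta\cdot D_i}$, so that $\val z^\beta=\omega(\beta)$. A flat line bundle on $L$ with holonomy $\rho$ corresponds to $z_i=\rho(v_i)T^{\ell_i}$. General weights play the role of bulk deformations by divisors.

\begin{theorem}\label{main}
Let $X$ be a projective embedding of $G$, $\omega$ an invariant K\"ahler form and $z$ a system of weights. Give $L$ the standard spin structure.
\begin{enumerate}
\item The Bott--Morse Floer cohomology $HF^{BM}(L;z)$ is isomorphic to $H^*(K;\Lambda)$ as a vector space if $\lambda(z)=0$, and is zero otherwise.
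\item If $X$ is Fano, the same holds for the adapted Floer cohomology $HF(L;z)$, which is invariant under Hamiltonian isotopy.
\item Let $X$ be arbitrary, and suppose that $\lambda(z)=0$. Then $L$ is non-displaceable, and
$$\#\big(L\cap\phi(L)\big)\ge\dim_\FF H^*(K;\FF)$$
for every Hamiltonian diffeomorphism $\phi$ with $\phi(L)$ transverse to $L$.
\end{enumerate}
\end{theorem}

The two groups are defined in sections \ref{sec:basic} and \ref{sec:floer}. The three parts are proved in sections \ref{sec:balanced}, \ref{sec:floer} and \ref{sec:nonfano}. Until section \ref{sec:floer}, $X$ may be any embedding.

\section{Index formula and the classification of holomorphic discs}

Let $\Omega$ be the group of morphisms $\gamma:\CC^*\to G$ with $\gamma(S^1)\subset K$ and $\gamma(1)=e$. The natural map from $\Omega$ to the affine Grassmannian $\Gr=G(\CC(\!(t)\!))/G(\CC[[t]])$ is a bijection \cite[Chapter 8]{PS}. The $G(\CC[[t]])$-orbits in $\Gr$ are the orbits $\Gr_v$ of the dominant cocharacters, and $\Gr_v$ is a smooth complex variety of dimension $d(v)$.

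Let $\Omega_v\subset\Omega$ correspond to $\Gr_v$, with the induced complex structure. Its closure $\overline\Omega_v$ is a compact semi-algebraic set of loops, homeomorphic to the projective variety $\overline\Gr_v$. Conjugation by $K$ acts on $\Omega_v$ by biholomorphisms.

Let $u:(D^2,\partial D^2)\to(X,L)$ be holomorphic. We call the finitely many points of $u^{-1}(X\setminus G)$ its {\it singular points}. The germ of $u$ at such a point lies over some $\Gr_v$, and we call $v$ the {\it type} of the point. A meromorphic germ of type $v$ extends to $X$ exactly when $v(t)$ does. For $|\alpha|<1$, let $b_\alpha$ be the automorphism of $D^2$ with $b_\alpha(\alpha)=0$ and $b_\alpha(1)=1$.

\begin{theorem}[Classification theorem]\label{classify}
Let $u$ have singular points $\alpha_1,\dots,\alpha_k$, listed in any order, of types $v^1,\dots,v^k$. There are unique $\gamma_a\in\Omega_{v^a}$ such that
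\begin{equation}\label{eq:product}
u(t)=\gamma_1(b_{\alpha_1}(t))\cdots\gamma_k(b_{\alpha_k}(t))\,u(1).
\end{equation}
Conversely, if the $\alpha_a$ are distinct and each $v^a(t)$ has a limit in $X$, every such product is a holomorphic disc with these types. Its Maslov index is
$$\mu(u)=2\sum_a\nu(v^a).$$
\end{theorem}
\begin{proof}
In the coordinate $b_{\alpha_1}$, the germ of $u$ at $\alpha_1$ defines a point of $\Gr_{v^1}$. The loop $\gamma_1$ must be the one representing this point. With that choice, $(\gamma_1\circ b_{\alpha_1})^{-1}u$ is holomorphic with values in $G$ near $\alpha_1$, and maps $\partial D^2$ to $K$. It has the same types as $u$ elsewhere, because $\gamma_1\circ b_{\alpha_1}$ takes values in $G$ away from $\alpha_1$.

After $k$ steps we obtain a holomorphic map $(D^2,\partial D^2)\to(G,K)$. It extends by reflection to a map $\PP^1\to G$, which is constant because $G$ is affine. This proves \eqref{eq:product}, and the same observation on types proves the converse.

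The section $\Theta^{-1}$ of $\det TX$ may be normalized to be real along $L$. So $\mu(u)$ is twice the number of its zeros on $u$.
\end{proof}

In particular every non-constant disc has Maslov index at least two.

\section{Fredholm regularity and the standard spin structure}

The {\it standard spin structure} of $L$ is the one given by the left-invariant framing. The first assertion below is due to Evans and Lekili \cite{EL1}, and the second is close to the sign computations of \cite{Sm1}.

\begin{theorem}[Regularity theorem]\label{regular}
Every holomorphic disc $u$ is Fredholm regular. The kernel of its linearization is an extension of a complex vector space by $\mathfrak k$, and this induces the orientation determined by the standard spin structure.
\end{theorem}
\begin{proof}
The left-invariant vector fields extend to $X$. They give an injection of the sheaf of holomorphic sections of the trivial pair $(\mathfrak g,\mathfrak k)$ into that of $(u^*TX,u^*TL)$. The cokernel $Q$ is a torsion sheaf supported at the singular points. Hence $H^1(u^*TX,u^*TL)=0$, and there is an exact sequence
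$$0\to\mathfrak k\to H^0(u^*TX,u^*TL)\to H^0(Q)\to0 .$$
The orientation of \cite[Chapter 8]{FOOO} is defined by pinching a circle near $\partial D^2$. It uses the framing on the resulting disc and the complex orientation on the resulting sphere. The exact sequence persists during this degeneration, and $Q$ ends up on the sphere. So the two orientations agree.
\end{proof}

The discs with types $v^1,\dots,v^k$ form a stratum of dimension $\dim K+2\sum_a(1+d(v^a))$ in a moduli space of dimension $\dim K+2\sum_a\nu(v^a)$. Lemma \ref{nu} now gives the following.

\begin{corollary}\label{codim}
The discs having a singular point whose type is not a ray form strata of codimension at least two.
\end{corollary}

A disc is {\it basic} if it has exactly one singular point, and the type of that point is a ray $v_i$. Its class is then $\beta_i$, and it has the form $\gamma(b_\alpha(t))\,k$ with
\begin{equation}\label{eq:basic}
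(\alpha,\gamma,k)\in\operatorname{int}D^2\times\Omega_{v_i}\times K.
\end{equation}
Taking germs identifies $H^0(Q)$, complex linearly, with the tangent space of the complex manifold of pairs consisting of a point $\alpha$ and an element of $\Gr_{v_i}$ at $\alpha$. The parametrization of this manifold by $(\alpha,\gamma)$ is biholomorphic for each fixed $\alpha$. Thus for every $i$ the orientation of Theorem \ref{regular} is the product orientation of \eqref{eq:basic}.

\section{Basic discs and the coboundary operator}\label{sec:basic}

As in \cite{CO}, we regard chains as currents. Let $C_*(K)$ be the complex of integral semi-algebraic chains on $K$ \cite{HLTV}. It is torsion free, computes $H_*(K;\ZZ)$, and vanishes above degree $\dim K$. The push-forward of a $p$-chain is zero if its image has dimension less than $p$. Multiplication in $K$ makes $C_*(K)$ a differential graded algebra with unit $e$.

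For $\beta\ne0$ and $P\in C_*(K)$, consider the holomorphic discs $u$ of class $\beta$ with $u(1)\in P$, modulo the group $\RR$ of automorphisms fixing $\pm1$. Let $\delta_\beta(P)$ be the chain swept out by $u(-1)$. Only smooth discs are used here. Put
$$\sigma_v=\mathrm{ev}_*\big([S^1]\times[\overline\Omega_v]\big),\qquad \mathrm{ev}(t,\gamma)=\gamma(t),$$
and $\sigma_i=\sigma_{v_i}$. This is a conjugation invariant cycle of degree $2d(v)+1$. Cycles of this kind go back to Bott \cite{Bo}.

\begin{prop}\label{onlybasic}
We have $\delta_{\beta_i}(P)=\sigma_iP$, and $\delta_\beta=0$ for all other $\beta$.
\end{prop}
\begin{proof}
By Corollary \ref{codim} we need only consider discs all of whose types are rays. Suppose that $k\ge2$ in \eqref{eq:product}. Move $\alpha_1$ along its $\RR$-orbit, keeping the other $\alpha_a$ and all $\gamma_a$ fixed. This is not a reparametrization, yet it changes neither $b_{\alpha_1}(-1)$ nor $u(\pm1)$. So these discs sweep out the zero chain. For basic discs, $\alpha\mapsto b_\alpha(-1)$ identifies $\operatorname{int}D^2/\RR$ with $S^1\setminus\{1\}$, and we obtain $\sigma_iP$.
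\end{proof}

\begin{lemma}\label{commute}
Let $A$ be a chain on a closed subgroup of a compact Lie group, and $B$ a chain invariant under conjugation by that subgroup. Then $AB=(-1)^{|A||B|}BA$.
\end{lemma}
\begin{proof}
The homeomorphism $(a,b)\mapsto(aba^{-1},a)$ commutes with multiplication and carries $A\times B$ to $(-1)^{|A||B|}B\times A$.
\end{proof}

Thus the $\sigma_i$ are central in the graded sense. In particular $2\sigma_i^2=0$, and so $\sigma_i^2=0$.

\begin{definition}
For a field $\kk$ and $z\in\kk^I$, put $\delta(z)=\sum_iz_i\sigma_i$. The {\it Bott--Morse Floer cohomology} $HF^{BM}(L;z)$ is the homology of $C_*(K)\otimes\kk$ with the differential $P\mapsto\partial P+\delta(z)P$.
\end{definition}

\section{Computation of the Bott--Morse Floer cohomology}\label{sec:computation}

Let $R$ be a commutative ring. A {\it twisting chain} is an odd element $\delta\in C_*(K)\otimes R$ with $\partial\delta+\delta^2=0$. We write $\delta\sim\delta'$ if
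$$\partial g+\delta g=g\delta'$$
for an even chain $g$ whose component of degree zero is $e$. Such a $g$ is invertible. Hence $\sim$ is an equivalence relation, and left multiplication by $g$ intertwines $\partial+\delta'$ with $\partial+\delta$.

We call $\delta$ {\it trivial} if $\delta\sim0$, and {\it primitive} if
$$\diag_*\delta\sim\delta\times e+e\times\delta\quad\text{on }K\times K.$$
Both properties are preserved by equivalence and by push-forward along group homomorphisms.

\begin{prop}\label{primitive}
The twisting chain $\delta(z)$ is primitive over $\ZZ[z]$.
\end{prop}
\begin{proof}
Let $\tau_i$ be the push-forward of $\{0\le s\le s'\le2\pi\}\times\overline\Omega_{v_i}$ by
$$(s,s',\gamma)\mapsto\big(\gamma(e^{\sqrt{-1}s}),\gamma(e^{\sqrt{-1}s'})\big)\in K\times K .$$
It has even degree. We orient the triangle so that
$$\partial\tau_i=\sigma_i\times e+e\times\sigma_i-\diag_*\sigma_i .$$
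Each $\tau_j$ is invariant under diagonal conjugation. By Lemma \ref{commute} it commutes with all three terms on the right.

We claim that the $\tau_i$ commute with each other, and that $\tau_i^k$ is divisible by $k!$. Fix points $1,p,p'\in\partial D^2$ in cyclic order. The map $\alpha\mapsto(b_\alpha(p),b_\alpha(p'))$ identifies the open disc with the open triangle. So $\tau_{i_1}\cdots\tau_{i_k}$ is the chain swept out by $(u(p),u(p'))$, where $u$ is the product \eqref{eq:product} with $u(1)=e$, distinct $\alpha_a$, and $\gamma_a\in\Omega_{v_{i_a}}$.

Let $x_a\in\Gr_{v_{i_a}}$ be the germ of $u$ at $\alpha_a$, in the coordinate $b_{\alpha_a}$. It is the image of $\gamma_a$ under the product of the first $a-1$ factors, which is an element of $G(\CC[[t]])$. For fixed $\alpha$'s, the change of variables $(\gamma_a)\mapsto(x_a)$ is therefore triangular with biholomorphic diagonal entries. In particular it preserves orientation. By Theorem \ref{classify}, $u$ depends only on the unordered set of pairs $(\alpha_a,x_a)$. Permuting these pairs also preserves orientation, and the claim follows.

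Hence $g=\exp(\sum z_i\tau_i)$ has coefficients in $\ZZ[z]$. With $\delta=\delta(z)$, it satisfies
$$\partial g+(\diag_*\delta)g=g(\delta\times e+e\times\delta)$$
over $\QQ[z]$, and therefore over $\ZZ[z]$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $\delta$ be a primitive twisting chain over a field $\kk$. If it is trivial, the homology of $\partial+\delta$ is $H_*(K;\kk)$. Otherwise $\delta$ is equivalent to a chain whose lowest component represents a non-zero primitive homology class, and $\partial+\delta$ is acyclic.
\end{theorem}
\begin{proof}
The first statement is clear. The lowest component $\delta_{2r-1}$ of a twisting chain is a cycle. If $\delta_{2r-1}=\partial A$, we take $g=e-A$ and replace $\delta$ by $g^{-1}(\partial g+\delta g)$, which starts in higher degree. Degrees are bounded, so if $\delta$ is not trivial we may assume $y=[\delta_{2r-1}]\ne0$. The primitivity relation in degree $2r-1$ gives $\diag_*y=y\times1+1\times y$.

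Consequently the transpose $y^*$ of left multiplication by $y$ is an odd derivation of the cup product. Choose $\vartheta\in H^{2r-1}(K;\kk)$ with $\langle\vartheta,y\rangle=1$. Then
$$y^*(\vartheta a)+\vartheta\,y^*(a)=a$$
for all $a$. Transposing, we see that every homology class killed by $y$ is a multiple of $y$.

Let $P$ be a cycle for $\partial+\delta$, with lowest component $P_p$. Then $\partial P_p=0$ and $y[P_p]=0$. So $P_p=\delta_{2r-1}A+\partial B$, with $A$ and $B$ homogeneous and $\partial A=0$. The cycle $P-(\partial+\delta)(A+B)$ starts in higher degree. By induction $P$ is a boundary.
\end{proof}

\begin{remark}\label{signs}
Suppose that $\delta=\delta(z)$ is trivial, with $\partial g+\delta g=0$. Since $\delta$ is central, $g^{-1}$ trivializes $-\delta$. Likewise, if $\iota$ denotes inversion in $K$, then $\iota_*g$ and its inverse trivialize $\pm\iota_*\delta$. So conventions for the overall sign of $\delta$, and for the order of the two marked points, do not matter.
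\end{remark}

\begin{lemma}\label{subgroup}
Let $K$ be a closed subgroup of a unitary group $U$. A primitive twisting chain on $K$ over a field is trivial if its image on $U$ is trivial.
\end{lemma}
\begin{proof}
Suppose that $\delta$ is not trivial on $K$. Triangulate $K\backslash U$ so that $U\to K\backslash U$ has a continuous semi-algebraic section over each open simplex. Filter $C_*(U)$ by the preimages of the skeleta. Left multiplication by $\delta$ preserves this filtration.

Each graded piece receives a map of left $C_*(K)$-modules from a sum of shifted copies of $C_*(K)$, given by products with the simplices. This map is a quasi-isomorphism for $\partial$. By induction on the lowest component of a cycle in its cone, it is one for $\partial+\delta$ too. By Theorem \ref{dichotomy} the graded pieces are acyclic. Hence $\partial+\delta$ is acyclic on $U$, and $\delta$ is not trivial there.
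\end{proof}

\section{Description of the balanced orbits}\label{sec:balanced}

We call $(L,z)$ {\it balanced} if $\delta(z)$ is trivial. We detect this condition by characteristic classes.

The bar construction of the singular chain algebra of $K$ computes $H_*(BK)$, naturally and as a coalgebra \cite{FHT}. The same holds for $C_*(K)$, since semi-algebraic singular chains map to both algebras by multiplicative quasi-isomorphisms. For a twisting chain $\delta$ over $R$, the series $\sum_{k\geq0}[\delta|\cdots|\delta]$, with $k$ entries in the $k$-th term, is finite in each degree. It is a group-like cycle of the bar construction. Pairing with it gives a ring homomorphism
$$\chi_\delta:H^*(BK;\ZZ)\to R,$$
natural in $K$ and $R$. If $\delta\sim\delta'$ by $g$, the chain $\sum[\delta|\cdots|\delta|g-e|\delta'|\cdots|\delta']$ shows that $\chi_\delta=\chi_{\delta'}$. If $\delta$ starts in degree $2r-1$, then $\chi_\delta$ vanishes in degrees $0<*<2r$. In degree $2r$ it is evaluation on the suspension of $[\delta_{2r-1}]$. We fix the sign of the suspension so that $\chi_{[S^1]}(c_1)=1$ for $K=S^1$.

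\begin{prop}\label{chi}
Let the $z_i$ be indeterminates over $\QQ$. For every $f\in H^*(BK;\QQ)$, regarded as a $W$-invariant polynomial on $N\otimes\QQ$,
$$\chi_{\delta(z)}(f)=f(\lambda(z)).$$
\end{prop}
\begin{proof}
Both sides are ring homomorphisms. So it suffices to treat generators pulled back from $K/[K,K]$ and from the $K_j$.

All loops in $\Omega_v$ have the same image in $K/[K,K]$. Hence $\sigma_v$ pushes forward to zero there unless $v$ is central. For a character $\theta$ of $K$ we get
$$\chi_{\delta(z)}(\theta)=\sum_{v_i\text{ central}}z_i\langle\theta,v_i\rangle=\langle\theta,\lambda(z)\rangle .$$

Next, $\pi_j\circ\mathrm{ev}$ factors through $S^1\times\overline\Omega_{\pi_jv}$, and $d(v)=\sum_kd(\pi_kv)$. Hence $\pi_{j*}\sigma_v=0$ unless $\pi_jv\ne0$ and $\pi_kv=0$ for all $k\ne j$. In that case $\Omega_v\cong\Omega_{\pi_jv}$ and $\pi_{j*}\sigma_v=\sigma_{\pi_jv}$. By the table in section \ref{sec:emb}, $\pi_{j*}\delta(z)$ has no component of degree less than $2h_j-1$. Its component of that degree comes from the special rays.

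The invariant polynomials of $K_j$ are generated by one polynomial $f$ of degree $h_j$ and others of lower degree. Both sides vanish on the latter. They also vanish on $f$ unless the type is $A$ or $B$. In these types we take $f=\frac1{h_j}\sum x_k^{h_j}$.

For $v$ as in (A) or (B), $\Omega_v$ is the flag manifold of conjugates of $v$. Its tangent weights at $v$ are the roots $\alpha$ with $\langle\alpha,v\rangle>0$. The suspension of $\sigma_v$ classifies the bundle over $S^2\times\Omega_v$ obtained by clutching. Its Chern roots are $x+v\,t$, where $t$ generates $H^2(S^2)$ and $x$ denotes the Chern roots on $\Omega_v$. By localization, the value of $f$ on it is
$$\int_{\Omega_v}\partial_vf=\sum_{v'\in Wv}\frac{\partial_{v'}f(x)}{\prod_{\langle\alpha,v'\rangle>0}\alpha(x)} .$$
For $v=(1,0,\dots,0)$ this equals
$$\sum_k\frac{x_k^{n-1}}{\prod_{l\ne k}(x_k-x_l)}=1\ \text{ in type }A,\qquad
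2\sum_k\frac{x_k^{2n-2}}{\prod_{l\ne k}(x_k^2-x_l^2)}=2\ \text{ in type }B .$$
For $v=(0,\dots,0,-1)$ in type $A$ it equals $(-1)^n$. On the other hand $f(\xi_j)=1$ in type $A$ and $f(\xi_j)=2$ in type $B$. So both sides equal $a_jf(\xi_j)$.
\end{proof}

\begin{theorem}\label{criterion}
For any field $\kk$ and any $z\in\kk^I$, the chain $\delta(z)$ is trivial if and only if $\lambda(z)=0$.
\end{theorem}
\begin{proof}
Let $V$ be a faithful unitary representation of $K$, with weights $\theta_1,\dots,\theta_q$. Let $e_k$ be the elementary symmetric polynomials. Proposition \ref{chi} gives
\begin{equation}\label{eq:chern}
\chi_{\delta(z)}\big(c_k(V)\big)=e_k\big(\langle\theta_1,\lambda(z)\rangle,\dots,\langle\theta_q,\lambda(z)\rangle\big).
\end{equation}
Both sides lie in the torsion free ring obtained from $\overline\ZZ[z]$ by adjoining the roots $a_j^{1/h_j}$. So the identity specializes to $\overline\kk$. The $\theta_l$ generate the character lattice. Hence $\lambda(z)=0$ if and only if $\chi_{\delta(z)}(c_k(V))=0$ for all $k>0$. This certainly holds if $\delta(z)$ is trivial.

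If $\delta(z)$ is not trivial, neither is its image on $U(V)$, by Proposition \ref{primitive} and Lemma \ref{subgroup}. By Theorem \ref{dichotomy} this image is equivalent to a chain starting with a non-zero primitive class $y\in H_{2r-1}(U(V);\kk)$. The cohomology of $U(V)$ is the exterior algebra on the suspensions of the Chern classes, and $y$ annihilates products. Therefore $\chi_{\delta(z)}(c_r(V))\ne0$.
\end{proof}

Theorems \ref{dichotomy} and \ref{criterion} prove Theorem \ref{main}(1). They also cover the convergent version of \cite{CO}, in which the $z_i$ are complex numbers.

We now interpret the answer through a superpotential. Let $\kk$ have characteristic zero. By theorems of Ginzburg and Peterson (see \cite{YZ}), $\Spec H_*(\Omega;\kk)$ is the centralizer of a regular nilpotent element in the Langlands dual group. For its role in Floer theory see \cite{Te,EL2,BL}. A character $\rho$ of $\pi_1K=\pi_0\Omega$ defines a point of it, by sending all classes of positive degree to zero. Put
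$$\mathcal W=\sum_iz_i[\overline\Omega_{v_i}]\in H_*(\Omega;\kk).$$
For a torus this is the Hori--Vafa superpotential.

\begin{corollary}
In characteristic zero, $L$ is balanced for the weights $\rho(v_i)z_i$ if and only if $\rho$ is a critical point of $\mathcal W$.
\end{corollary}
\begin{proof}
After rescaling $z$ we may assume $\rho=1$. Suspension identifies the cotangent space at this point with the primitive classes of $H_*(K;\kk)$ \cite{MM}, and takes $d\mathcal W$ to $[\delta(z)]$. A primitive class is determined by its images in $K/[K,K]$ and the $K_j$, and $K_j$ has none above degree $2h_j-1$. By the proof of Proposition \ref{chi}, $[\delta(z)]=0$ exactly when the central sum in $\lambda(z)$ and all the $a_j$ vanish. In characteristic zero this means $\lambda(z)=0$.
\end{proof}

\section{Adapted Floer cohomology of the orbits}\label{sec:floer}

We compare $HF^{BM}$ with a Hamiltonian invariant theory. We do so in a setting wide enough for the non-Fano case.

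\begin{definition}\label{def:positive}
Let $Y$ be an embedding, $\Delta$ an effective divisor with support $|\Delta|\subset Y\setminus G$, and $Y^\circ=Y\setminus|\Delta|$. Let $\omega$ be a K\"ahler form on $Y^\circ$ for which $L=K$ is Lagrangian. We call these data {\it positive} if the following hold.
\begin{enumerate}
\item[(P1)] $Y$ carries a proper plurisubharmonic function $\psi\ge0$.
\item[(P2)] $c_1(Y)+[\Delta]$ is represented by a semipositive $(1,1)$-form $\varpi$ which is positive on $Y^\circ$.
\item[(P3)] For all compact sets $A\subset Y$ and $B\subset Y^\circ$, there is a smooth function $\varphi$ on $Y^\circ$, vanishing near $B$, such that $\omega+dd^c\varphi$ extends to a K\"ahler form near $A$.
\end{enumerate}
\end{definition}

A Fano embedding with $\Delta=0$ is positive for every invariant K\"ahler form. In this section rays, weights and $\delta=\delta(z)$ refer to the embedding $Y^\circ$.

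We consider Floer's equation on strips, and on discs with boundary punctures and marked points, with boundary on $L$. Hamiltonian terms have compact support in $Y^\circ$. The almost complex structures depend on the domain and are tamed by $\omega$ and $\varpi$ on $Y^\circ$. They equal the given structure $J_0$ outside a compact subset of $Y^\circ$. As in \cite{CO}, they also equal $J_0$ along the boundary of the domain. We count {\it only the solutions contained in $Y^\circ$}. After capping the chords, a solution has a class $\beta\in H_2(Y^\circ,L)$, and it is given the weight $z^\beta$.

We use the standard transversality, compactness, gluing and orientation theorems of monotone Floer theory \cite{Oh1,FHS,BC,Za,FOOO}. Monotonicity serves there to bound the energy and to exclude bubbles. The first use is replaced by the Novikov field, and the second by the next lemma.

A marked point may be constrained to a semi-algebraic chain $P$. In a nodal limit, we call a disc bubble {\it essential} if it lies on the string of discs joining a marked point to the main component.

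\begin{lemma}\label{bubbles}
For generic data, consider a sequence of bounded energy in a moduli space of dimension at most one. A subsequence converges to a limit in $Y^\circ$ whose only bubbles are essential discs. The one exception is that strips of index two may converge to a constant strip carrying a single disc of Maslov index two in $Y^\circ$.
\end{lemma}
\begin{proof}
By (P1) and the maximum principle, the curves stay in a compact subset of $Y$. By (P3) and Stokes' theorem, their energy is unchanged if $\omega$ is replaced by a suitable form which is K\"ahler on this subset. So a Gromov limit exists in $Y$. Its total intersection number with $\Delta$ is zero.

Define the {\it corrected index} of a component by adding twice its intersection number with $\Delta$ to its index, the index of a sphere being $2c_1$. The corrected indices add up to the index of the original curves. A non-constant disc bubble has corrected index at least two, by Theorem \ref{classify}. By (P2) the same holds for a non-constant sphere not contained in $|\Delta|$, and a sphere in $|\Delta|$ has corrected index at least zero. Every component other than a sphere meets $\Delta$ positively, if at all.

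Remove all spheres and inessential discs. What remains is regular. For the discs this is Theorem \ref{regular}, and their boundary evaluation maps are submersions because $K$ acts transitively on $L$. The other components pass through the region where the data are generic.

The index of the remaining configuration is lower than the original one by the corrected index of what was removed, plus twice its own intersection number with $\Delta$. A removed tree of corrected index zero lies in $|\Delta|$, so the remainder then meets $\Delta$. Hence the index drops by at least two if anything was removed, or if the limit meets $\Delta$. This is impossible, unless the remainder is a constant strip $x(t)$ and the original index was two.

In that case one tree of corrected index two is attached at some $x(t)$. If it starts with a sphere, that sphere is simple and has $c_1\le1$. Such spheres miss $x(t)$ for generic data when $0<t<1$. For $t=0,1$ they do not exist, because a rational curve meeting $G$ is free. So the tree is a single disc of index two, disjoint from $\Delta$.
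\end{proof}

In the exceptional case the two sides of the strip both contribute $\sum_{v_i\text{ central}}z_i$, with opposite signs. So the Floer differential $d$ has square zero. The usual constructions now give the {\it adapted Floer cohomology} $HF(L;z)$, its continuation isomorphisms, and its unital product. If $\phi$ is a compactly supported Hamiltonian diffeomorphism of $Y^\circ$ with $\phi(L)$ transverse to $L$, then $HF(L;z)$ is computed by a complex with basis $L\cap\phi(L)$. For a monotone $L$ in a Fano embedding it is the usual Floer cohomology.

\begin{theorem}\label{floer}
For positive data, $\dim_\Lambda HF(L;z)=\dim_\FF H^*(K;\FF)$ if $\lambda(z)=0$, and $HF(L;z)=0$ otherwise.
\end{theorem}
\begin{proof}
We use maps of Piunikhin--Salamon--Schwarz type. For a chain $P$, let $\Phi(P)$ count the isolated solutions on $D^2\setminus\{-1\}$ with $u(1)\in P$. Only finitely many chains will occur. We choose the data so that evaluation at $1$ is transverse to all their strata, and to all strata of strings of discs starting on them.

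By Lemma \ref{bubbles}, the one-dimensional moduli spaces have three kinds of ends. A strip breaks off, or $u(1)$ reaches $\partial P$, or a single disc bubbles off at the marked point. In the last case the configuration is isolated. The bubble is then basic, by Corollary \ref{codim} and the deformation in the proof of Proposition \ref{onlybasic}. These ends are therefore counted by $\sum_iz_i\Phi(\sigma_iP)$. All the spaces \eqref{eq:basic} carry the product orientation, and the $\Omega_{v_i}$ have even dimension. So the gluing sign does not depend on $i$, and
\begin{equation}\label{eq:PSS}
d\Phi(P)=\pm\Phi(\partial P\pm\delta P),
\end{equation}
with signs depending only on $\dim K$ and the parity of $\dim P$.

Suppose $\lambda(z)\ne0$. By Theorems \ref{dichotomy} and \ref{criterion} and Remark \ref{signs}, both $\partial\pm\delta$ are acyclic. The fundamental chain $[L]$ is a cycle for both, hence a boundary. By \eqref{eq:PSS} the unit $\Phi([L])$ is exact, so $HF(L;z)=0$.

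Suppose $\lambda(z)=0$. Define a functional $\Psi(P')$ on the Floer complex by counting solutions on $D^2\setminus\{1\}$ with $u(-1)\in P'$. It satisfies the analogue of \eqref{eq:PSS}, with $\iota_*\delta$ in place of $\delta$. Take homogeneous cycles $A_k$ and $A'_k$ representing bases of $H_*(K;\FF)$ which are dual under intersection. By Theorem \ref{criterion} and Remark \ref{signs}, multiplying them by trivializing chains gives twisted cycles
$$P_k=A_k+(\text{higher degree}),\qquad P'_k=A'_k+(\text{higher degree})$$
for the relevant differentials. Thus the $\Phi(P_k)$ and $\Psi(P'_k)$ are closed. We translate the $P'_k$ on the right by a generic element of $K$. They remain twisted cycles, and become transverse to the $P_k$ and to all strings of discs starting on the $P_k$.

By gluing, $\langle\Psi(P'_l),\Phi(P_k)\rangle$ counts solutions on $D^2$ with $u(1)\in P_k$ and $u(-1)\in P'_l$. Deform the equation to the unperturbed one for $J_0$. By Lemma \ref{bubbles} and the analysis above, the intermediate ends of the resulting cobordism cancel, because $P_k$ and $P'_l$ are twisted cycles. For the unperturbed equation, non-constant solutions come in $\RR$-families and are not isolated. So the count is the intersection number $\pm P_k\cdot P'_l$.

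This number vanishes when $\dim A_k>\dim A_l$, and is $\pm A_k\cdot A'_l$ when $\dim A_k=\dim A_l$. The matrix of pairings is therefore invertible, and $\dim HF(L;z)\ge\dim H^*(K;\FF)$.

For the opposite inequality, take a Hamiltonian extending a small Morse function on $L$. The strips of small energy give the Morse differential \cite{Oh3}. The other strips contribute terms of higher valuation, which cannot lower the rank of $d$.
\end{proof}

Taking $Y=X$ and $\Delta=0$ proves Theorem \ref{main}(2).

\section{The non-Fano case}\label{sec:nonfano}

Let $X$ now be any projective embedding. Since $\operatorname{Pic}G$ is finite, the $D_i$ generate a subgroup of finite index in $\operatorname{Pic}X=H^2(X;\ZZ)$. The closed effective cone contains no line. We may therefore choose divisors
$$B_a=\sum_ip_{ia}D_i,\qquad a=1,\dots,r,$$
whose classes form a basis of this subgroup and span a cone containing the effective cone. Let $S=(\CC^*)^r$, with compact form $S_c$, and put
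$$M=\Spec\bigoplus_{q\in\ZZ^r}H^0\Big(X,\mathcal O\big(\textstyle\sum_aq_aB_a\big)\Big)s^q,$$
where the ring is regarded as a subring of $\CC[G\times S]$.

This ring is finitely generated because $X$ is spherical \cite{Br}. We use the following standard properties \cite{HK,ADHL}. The variety $M$ is normal. It contains a principal $S$-bundle $M^\circ\to X$ as an open set whose complement has codimension at least two. This open set is the semistable locus for every ample class.

The variety $M^\circ$ is an embedding of $G\times S$. Its boundary divisors are the preimages $\widehat D_i$ of the $D_i$, and its rays are
$$\hat v_i=(v_i,p_{i1},\dots,p_{ir}).$$
Each $D_i$ is linearly equivalent to a combination of the $B_a$. So there is a regular function $f_i$ on $M$ whose divisor on $M^\circ$ is $\widehat D_i$. By Proposition \ref{LV},
$$\Theta_M=\prod_if_i^{\,1+d(v_i)}\cdot\Theta_{G\times S}$$
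is a nowhere vanishing holomorphic volume form on $M^\circ$.

Choose an equivariant resolution $\widetilde M\to M$, by blow-ups with centers over $M\setminus M^\circ$, such that $\widetilde M\setminus M^\circ$ is a divisor. It is the support of an effective divisor $E$ with $-E$ relatively ample.

\begin{lemma}\label{terminal}
The form $\Theta_M$ vanishes along every component of $E$.
\end{lemma}
\begin{proof}
The variety $\widetilde M$ is an embedding of $G\times S$. Let $\hat v$ be the ray of a component of $E$. Let $k_i\ge0$ be the order of $f_i$ along it, and put $\hat v'=\sum k_i\hat v_i$.

Let $\theta$ be a dominant weight of $G\times S$, and $F$ a non-zero matrix coefficient as in Proposition \ref{LV}(1). Then $F\prod f_i^{\langle\theta,\hat v_i\rangle}$ is regular on $M^\circ$, hence on $M$, hence on $\widetilde M$. This gives $\langle\theta,\hat v'-\hat v\rangle\ge0$. As $\theta$ is arbitrary, $\hat v'-\hat v$ is a non-negative combination of simple coroots. So $d(\hat v')\ge d(\hat v)$, with equality only if $\hat v'=\hat v$. In particular the $k_i$ are not all zero, since $\hat v$ is dominant and non-zero.

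The order of $\Theta_M$ along the component is
$$\sum_ik_i(1+d(v_i))-1-d(\hat v)=\Big(\sum_ik_i-1\Big)+\big(d(\hat v')-d(\hat v)\big).$$
Both terms on the right are non-negative. If both vanished, then $\hat v=\hat v_i$ for some $i$. This is impossible, since distinct divisors have distinct rays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
{\it Step 1: $X$ as a quotient.} Embed $M$ equivariantly in a unitary representation of $K\times K\times S_c$. We take homogeneous coordinates $x_l$, of degrees $q^l\in\ZZ_{\ge0}^r\setminus\{0\}$. The moment map of $S_c$ has components
$$\mu_a=\pi\sum_lq^l_a|x_l|^2\ge0 .$$
Write $[\omega]=\sum\kappa_a[B_a]$. Then $Z=M\cap\{\mu_a=\kappa_a\text{ for all }a\}$ is a compact subset of $M^\circ$, and $Z/S_c=X$. The reduced form is an invariant K\"ahler form in the class $[\omega]$.

By Moser's argument it is equivariantly isotopic to $\omega$. The isotopy moves $L$ through Lagrangian orbits, so it preserves the classes $\beta_i$ and their areas. After a central translation in $G\times S$ we may thus assume that $\omega$ is the reduced form, and that the preimage of $L$ in $Z$ is $K\times S_c$.

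\smallskip
{\it Step 2: positive data.} Write $-K_X\sim\sum n_aB_a$, and put
$$w_a=-\sum_{v_i\text{ central}}p_{ia}z_i\in\Lambda .$$
If $w_a\ne0$, put $\ell'_a=\val w_a>0$ and choose an integer $m_a>\max(1,n_a,\kappa_a/\ell'_a)$. If $w_a=0$, put $m_a=1$ and choose any $\ell'_a>\kappa_a$. Let $m=\sum m_a$ and
$$Y=\Big(\widetilde M\times\prod_a(\CC^{m_a}\setminus0)\Big)\Big/S,\qquad
s\cdot(x,(y_a))=(sx,(s_a^{-1}y_a)).$$
This is a bundle with fiber $\widetilde M$ over $\prod\PP^{m_a-1}$. It is an embedding of $G\times(\CC^*)^m$, through $[g,s,(y_a)]\mapsto(g,(s_ay_a))$. Let $\Delta$ be the divisor induced by the zero divisor of $\Theta_M$. By Lemma \ref{terminal}, $Y^\circ$ is the subbundle with fiber $M^\circ$.

The coordinates $x_l$ give a proper map from $Y$ to the vector bundle $\mathcal E=\bigoplus_l\mathcal O(-q^l)$, which is an immersion on $Y^\circ$. The total space of $\mathcal E$ is the K\"ahler quotient of the flat space with coordinates $(x,y)$ at the level
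$$\mu_a(x)-\pi|y_a|^2=\kappa_a-m_a\ell'_a<0 .$$
Let $\omega'$ be the pull-back to $Y$ of the quotient form. We check Definition \ref{def:positive}.

The function $\psi=\sum_l|x_l|^2\prod_a|y_a|^{2q^l_a}$ on $\mathcal E$ is proper, and is a sum of squared moduli of holomorphic functions. This gives (P1).

The form $\Theta_M$ has $S$-weight $(n_a)$. Hence $c_1(Y)+[\Delta]$ is pulled back from the class of multidegree $(m_a-n_a)$ on $\prod\PP^{m_a-1}$. This class is ample, the factors with $m_a=1$ being points. Adding $dd^c\psi$ to a K\"ahler representative gives a K\"ahler form on $\mathcal E$. Its pull-back gives (P2).

For (P3), let $s_E$ be the canonical section of the divisor on $Y$ induced by $E$. By relative ampleness, there is a metric for which $dd^c\log\|s_E\|^2$ extends smoothly and is positive on the tangent vectors killed by $Y\to\mathcal E$. Changing it away from $|\Delta|$, we arrange $\|s_E\|=1$ near the given compact set $B$. Then $\varphi=\varepsilon\log\|s_E\|^2$ has the required property for small $\varepsilon>0$.

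\smallskip
{\it Step 3: a balanced orbit.} Let $\mathbb T\subset\CC^m$ be the product torus whose circles in $\CC^{m_a}$ enclose area $\ell'_a$. Then
$$L'=(K\times S_c\times\mathbb T)/S_c\subset Y^\circ$$
is Lagrangian, and is a central translate of $K\times(S^1)^m$. Let $\mathbf e_{ak}$ be the standard basis of $\ZZ^m$. The rays of $Y^\circ$ are
$$v'_i=\Big(v_i,\ \sum_{a,k}p_{ia}\mathbf e_{ak}\Big),\qquad\text{and}\qquad(0,\mathbf e_{ak})\ \text{ for }m_a>1 .$$

A disc in the semistable locus with boundary on the level set has the same area as its image in the quotient, because the semistable locus retracts onto the level set along the orbits. We apply this to both quotients. It shows that the basic discs of $L'$ have areas $\ell_i$ and $\ell'_a$. So assigning $z_i$ to $v'_i$ and $w_a$ to $(0,\mathbf e_{ak})$ defines a system of weights $z'$.

The ray $v'_i$ is central, or special, exactly when $v_i$ is. By the choice of the $w_a$,
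$$\lambda(z')=(\lambda(z),0)=0 .$$
By Theorem \ref{floer}, every transverse Hamiltonian image of $L'$ in $Y^\circ$ meets $L'$ in at least $2^m\dim H^*(K;\FF)$ points.

\smallskip
{\it Step 4: descent.} Let $\phi(L)$ be transverse to $L$. Pull back a generating Hamiltonian to $Z$, and extend it to an $S_c$-invariant Hamiltonian with compact support in $M^\circ$. Its time-one map $\hat\phi$ preserves $Z$ and covers $\phi$. The Hamiltonian descends to one with compact support in $Y^\circ$, whose time-one map is $\phi'[x,y]=[\hat\phi(x),y]$ on representatives in the level set.

The intersection $L'\cap\phi'(L')$ is clean, and consists of one $m$-torus for each point of $L\cap\phi(L)$. A small Hamiltonian perturbation replaces each torus by $2^m$ transverse points \cite{Po}. Therefore
$$2^m\,\#(L\cap\phi(L))\ge2^m\dim H^*(K;\FF).$$
Disjoint submanifolds are transverse, so $L$ is also non-displaceable.
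\end{proof}

\section{Examples}

\subsection{Tori}
Every ray is central, and $\lambda(z)=\sum z_iv_i$. Parts (1) and (2) of Theorem \ref{main} give the computation of \cite{CO}. For $\FF=\CC$, part (3) gives the intersection estimate of \cite[Corollary 1.4]{FOOO2}.

\subsection{Semisimple groups}
There is one Lagrangian orbit, and no ray is central.

\begin{corollary}
Suppose that $K$ is simply connected, or that $K$ has simple Lie algebra and is not $PU(n)$ with $n$ divisible by two distinct primes. Then $K$ is non-displaceable in every projective embedding of $G$, for every invariant K\"ahler form. In the simply connected case the estimate of Theorem \ref{main}(3) holds for every field.
\end{corollary}
\begin{proof}
The cocharacters in (A) and (B) generate $\pi_1(K_j)\neq0$. So special rays do not exist if $K$ is simply connected, and then $\lambda=0$. Among groups with simple Lie algebra they exist only for $SO(2n+1)$ and $PU(n)$. For $SO(2n+1)$ with $n\ge2$ we have $N=\ZZ^n$, and $\xi=0$ in characteristic two. For $PU(n)$ we have $N=\ZZ^n/\ZZ(1,\dots,1)$. Then $\xi=0$ exactly when $\zeta$ maps to $1$, that is, when $n$ is a power of the characteristic.
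\end{proof}

\subsection{Wonderful compactifications}
Let $K$ be simple and adjoint. The wonderful compactification is Fano, and its rays are the fundamental coweights. Outside types $A$ and $B$, the Floer cohomology is $H^*(K;\Lambda)$ for all K\"ahler classes, fields and flat line bundles. For $SO(2n+1)$, $n\ge1$, it is non-zero exactly in characteristic two.

For $PU(n)$, $n\ge3$, a flat line bundle is given by an $n$-th root of unity $\rho$, and
$$a_1=\rho T^{\ell_1}+(-1)^n\rho^{-1}T^{\ell_{n-1}} .$$
So the Floer cohomology is non-zero exactly when $n$ is a power of the characteristic, or when $\ell_1=\ell_{n-1}$ and $\rho^2=(-1)^{n+1}$. Over $\CC$ such a $\rho$ exists if and only if $n\not\equiv2\pmod4$.

\subsection{Projective spaces and Grassmannians}
Let $n\ge2$. The embedding $PU(n)\subset\PP^{n^2-1}$ has the single ray $(1,0,\dots,0)$. Its Floer cohomology is non-zero exactly when $n$ is a power of the characteristic, in agreement with \cite{EL2,Sm2}.

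The Grassmannian of $n$-planes in $\CC^{2n}$ is an embedding of $GL_n$ with rays $(1,0,\dots,0)$ and $(0,\dots,0,-1)$. The condition is $z_1+(-1)^nz_2=0$. It selects the monotone orbit, with holonomy satisfying $\rho^2=(-1)^{n+1}$. For $n=2$ this agrees with \cite{NU}.

Finally, $\PP^{n^2}$ is an embedding of $GL_n$ with rays $v_0=-(1,\dots,1)$ and $v_1=(1,0,\dots,0)$. Here
$$\lambda(z)=z_1^{1/n}(1,\zeta,\dots,\zeta^{n-1})-z_0(1,\dots,1).$$
This vanishes exactly when $n$ is a power of the characteristic and $z_1=z_0^n$. In that case discs of Maslov indices $2$ and $2n$ cancel each other.

\section{Discussion}\label{sec:discussion}

Two questions are not settled here. First, when $X$ is not Fano, $HF^{BM}$ is defined by smooth discs only. We have proved the intersection estimate that its non-vanishing predicts. We have not identified it with the Floer cohomology of \cite{FOOO}, which also receives contributions from sphere bubbles.

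Second, we do not claim that an orbit is displaceable when $\lambda(z)\ne0$ for all fields and weights. Bounding cochains and bulk classes of higher degree, which we have not used, may detect further non-displaceable orbits.

\end{document}
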